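\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{nothing}[theorem]{}

\newenvironment{proof}{\noindent{\bf Proof}\ }{\nobreak\hfill$\square$\bigskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
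\newcommand{\frp}{\mathfrak{p}}
\newcommand{\Bbar}{\overline{B}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Epi}{\mathrm{Epi}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\tr}{\mathrm{tr}}

\title{Double Burnside Algebras of Finite Global Dimension\footnote{{\bf MR Subject Classification:} 19A22, 16E10, 16G10, 20D15. {\bf Keywords:} double Burnside algebra, biset functor, quasi-hereditary algebra, global dimension, Cartan determinant, nilpotent group.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Let $G$ be a finite group, and let $\CC B(G,G)$ be its double Burnside algebra. Rognerud proved that this algebra is quasi-hereditary if $G$ is a so-called non-vanishing group, for instance an abelian group, and that it has infinite global dimension if $G$ is the alternating group of degree $5$. We show that, for every $G$, quasi-heredity, finite global dimension and Cartan determinant $1$ are equivalent, and we characterize them in terms of evaluations of biset functors. We then settle the question whether the double Burnside algebras of solvable groups, or of nilpotent groups, are always quasi-hereditary. They are not: for each prime $p$, there is a group of order $p^6$, class $2$ and exponent $p^2$ whose double Burnside algebra has infinite global dimension. Neither the class nor the exponent can be lowered, since we prove quasi-heredity for all nilpotent groups of square-free exponent. We also prove that the double Burnside algebra of $G\times C$ is quasi-hereditary whenever $G$ is nilpotent and $C$ is cyclic of order divisible by the exponent of $G$.
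\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}\label{sec intro}

Suppose that $G$ is a finite group. The {\it double Burnside algebra} $\CC B(G,G)$ has a basis consisting of the isomorphism classes of transitive $(G,G)$-bisets, and its multiplication comes from the tensor product of bisets over $G$; see \ref{nota bisets} for details. It is the endomorphism algebra of $G$ in the biset category, and so it acts on the value at $G$ of every biset functor in the sense of Bouc \cite{Bouc}.

\medskip
By a theorem of Webb \cite{Webb}, proved in a different way by Boltje and Danz in \cite{BD}, the biset functors over $\CC$ on the subquotients of $G$ are the modules over a quasi-hereditary algebra $A$. The simple modules $S_{H,V}$ and the standard modules $\Delta_{H,V}$ of $A$ are labelled by pairs $(H,V)$, where $H$ is a subquotient of $G$ and $V$ is a simple $\CC\Out(H)$-module. The double Burnside algebra has the form $eAe$, for an idempotent $e$ of $A$. In general it is not Morita equivalent to $A$, because the evaluation $S_{H,V}(G)$ can be zero. This phenomenon has been studied by Bouc, Stancu and Th\'evenaz in \cite{BST1,BST2}.

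\medskip
Rognerud \cite{R1,R2} calls $G$ {\it non-vanishing} if none of these evaluations is zero. In that case $\CC B(G,G)$ is quasi-hereditary, and this applies to all abelian groups. In \cite[Section~6]{R2} he raises the question whether quasi-heredity survives for other groups, and he shows that it does not survive for the alternating group $\mathfrak{A}_5$, whose double Burnside algebra has infinite global dimension. To our knowledge this is the only such example in the literature. In particular, it has remained open whether quasi-heredity can fail for a solvable group or for a $p$-group, and no condition was known that is both necessary and sufficient.

\medskip
In Theorem~\ref{thm main} we shall give such a condition: $\CC B(G,G)$ is quasi-hereditary if and only if it has finite global dimension, if and only if its Cartan determinant is $1$, if and only if $S_{H,V}(G)=\{0\}$ always implies $\Delta_{H,V}(G)=\{0\}$. In Section~\ref{sec reform} we shall translate the last condition into linear algebra. The technical core of the paper is Section~\ref{sec p-groups}. There we show that, on $p$-groups, $\Delta_{H,V}$ and $S_{H,V}$ can only differ if $H$ is the product of a cyclic group and an elementary abelian group $E$, and $V$ has a non-zero vector fixed by a Sylow $p$-subgroup of $\Aut(E)$.

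\medskip
In Section~\ref{sec nilpotent} we shall apply these results to nilpotent groups. Theorem~\ref{thm positive} states that the double Burnside algebra is quasi-hereditary for every nilpotent group of square-free exponent, and also for $G\times C$, whenever $G$ is nilpotent and $C$ is cyclic of order divisible by the exponent of $G$. On the other hand, Theorem~\ref{thm negative} provides, for every prime $p$, a group of order $p^6$, class $2$ and exponent $p^2$ whose double Burnside algebra has infinite global dimension. Together the two theorems determine exactly which bounds on the class and the exponent of a nilpotent group guarantee quasi-heredity; see Corollary~\ref{cor variety}. They also show that every finite $p$-group is a direct factor of a $p$-group for which the global dimension is finite, and a subgroup of a $p$-group for which it is infinite. Finally, in Section~\ref{sec simple} we extend Rognerud's example to all symmetric and alternating groups of degree at least $5$, and to all simple groups $\PSL_2(q)$.

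\medskip
We work over $\CC$ throughout. Since $\QQ$ is perfect, the global dimension of the double Burnside algebra is the same over all fields of characteristic $0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Quasi-Hereditary Algebras and Biset Functors}\label{sec prelim}

This section collects the known results that we shall need. Our references are \cite{CPS} and \cite[Appendix]{D} for quasi-hereditary algebras, and \cite{Bouc} for biset functors. All groups are finite, and all modules are finite-dimensional left modules. The Frattini subgroup of a group $K$ is denoted by $\Phi(K)$.

\begin{nothing}\label{noth qh}
{\bf Quasi-hereditary algebras.}\, Let $A$ be a finite-dimensional $\CC$-algebra whose simple modules $S_\lambda$ are labelled by a poset $(\Lambda,\le)$, and let $P_\lambda$ be a projective cover of $S_\lambda$. The {\it standard module} $\Delta_\lambda$ is the largest quotient of $P_\lambda$ whose radical has only composition factors $S_\nu$ with $\nu<\lambda$. The {\it costandard module} $\nabla_\lambda$ is defined dually. One calls $A$ {\it quasi-hereditary} with respect to $\le$ if, for all $\lambda$, the kernel of $P_\lambda\to\Delta_\lambda$ is filtered by modules $\Delta_\nu$ with $\lambda<\nu$. In this case $A$ has finite global dimension, and $\Delta_\nu$ occurs exactly $[\nabla_\nu:S_\lambda]$ times in the resulting filtration of $P_\lambda$.
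\end{nothing}

\begin{proposition}[\protect{\cite[Proposition~A3.11]{D}}]\label{prop condense}
Let $A$ be quasi-hereditary with respect to $(\Lambda,\le)$, let $e\in A$ be an idempotent, and suppose that the set $\Lambda':=\{\lambda\mid eS_\lambda\ne\{0\}\}$ is upward closed in $\Lambda$. Then $eAe$ is quasi-hereditary with respect to $(\Lambda',\le)$, with standard modules $e\Delta_\lambda$, $\lambda\in\Lambda'$.
\end{proposition}

\begin{notation}\label{nota bisets}
(a)\, For groups $G$ and $H$, the vector space $\CC B(G,H)$ has a basis consisting of the isomorphism classes $[L]$ of the transitive bisets $(G\times H)/L$, where $L$ runs through the subgroups of $G\times H$ up to conjugation. For $L\le G\times H$ and $M\le H\times K$, the composition is given by the Mackey formula \cite[Lemma~2.3.24]{Bouc}
\begin{equation}\label{eqn mackey}
[L]\cdot[M]=\sum_{x\in[p_2(L)\backslash H/p_1(M)]}[L*{}^{(x,1)}M]\,.
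\end{equation}
Here $p_1$ and $p_2$ are the projections, and $*$ is the composition of relations. This defines the biset category, in which $\CC B(G,H)$ is the space of morphisms from $H$ to $G$. A {\it biset functor} is a linear functor from this category to $\CC$-vector spaces.

\smallskip
(b)\, Let $I(G,H)\subseteq\CC B(G,H)$ be spanned by the morphisms that factor through a group of order less than $|H|$, and set $\Bbar(G,H):=\CC B(G,H)/I(G,H)$. Given a subgroup $K\le G$ and an epimorphism $f\colon K\to H$, we set
$$b_f:=[\{(y,f(y))\mid y\in K\}]\in\CC B(G,H)\,,\qquad b_f^\circ:=[\{(f(y),y)\mid y\in K\}]\in\CC B(H,G)\,.$$
By (\ref{eqn mackey}) and \cite[Lemma~2.3.26]{Bouc}, the space $I(G,H)$ is spanned by those basis elements that are not of the form $b_f$. Likewise, every basis element of $\CC B(H,G)$ that is not of the form $b_f^\circ$ factors through a proper subquotient of $H$. We identify the algebra $\Bbar(H,H)$ with $\CC\Out(H)$, an automorphism $\alpha$ corresponding to $b_\alpha^\circ$.
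\end{notation}

\begin{nothing}\label{noth standard}
{\bf Simple functors and standard functors.}\, Let $H$ be a group, and let $V$ be a simple $\CC\Out(H)$-module, which we also view as a $\CC\Aut(H)$-module. The biset functor
$$\Delta_{H,V}:=\Bbar(-,H)\otimes_{\CC\Out(H)}V$$
has the value $V$ at $H$. It has a unique maximal subfunctor, whose value at $G$ consists of the elements of $\Delta_{H,V}(G)$ that are annihilated by $\CC B(H,G)$. The quotient by this subfunctor is the simple functor $S_{H,V}$; see \cite[Chapter~4]{Bouc} and \cite[Section~4]{BST1}.

Now fix a group $G$, and let $G_1,\ldots,G_n=G$ represent the isomorphism classes of subquotients of $G$. We set
$$A:=\bigoplus_{i,j=1}^n\CC B(G_i,G_j)\,,$$
and we denote by $e\in A$ the identity morphism of $G$. Then $eAe=\CC B(G,G)$. Every biset functor $F$ yields an $A$-module $\bigoplus_iF(G_i)$, again denoted by $F$, and $eF=F(G)$. Let $\Lambda$ be the set of pairs $(H,V)$ as above with $H\in\{G_1,\ldots,G_n\}$ and $V$ taken up to isomorphism. We write $(K,W)<(H,V)$ if $H$ is isomorphic to a proper subquotient of $K$. Passing to opposite bisets is an anti-involution of $A$, and hence gives a duality $F\mapsto F^\circ$ on $A$-modules.
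\end{nothing}

\begin{theorem}[\protect{\cite[Section~7]{Webb}, \cite[Sections~6 and 7]{BD}}]\label{thm webb}
The algebra $A$ is quasi-hereditary with respect to $(\Lambda,\le)$. Its simple modules are the $S_{H,V}$, and its standard modules are the $\Delta_{H,V}$. Moreover, $S_{H,V}^\circ\cong S_{H,V^*}$ and $\nabla_{H,V}^\circ\cong\Delta_{H,V^*}$, for all $(H,V)\in\Lambda$.
\end{theorem}

\begin{remark}\label{rem decomposition}
For $\nu,\lambda\in\Lambda$, set $d_{\nu\lambda}:=[\Delta_\nu:S_\lambda]$. The algebra $A$ is defined over $\QQ$, and twisting by complex conjugation takes $\Delta_{H,V}$ to $\Delta_{H,V^*}$ and $S_{H,V}$ to $S_{H,V^*}$. Combining this twist with the duality, we obtain $[\nabla_\nu:S_\lambda]=d_{\nu\lambda}$. Thus $\Delta_\nu$ occurs $d_{\nu\lambda}$ times in a standard filtration of $P_\lambda$, and
\begin{equation}\label{eqn cartan}
[P_\lambda:S_{\lambda'}]=\sum_{\nu\in\Lambda}d_{\nu\lambda}d_{\nu\lambda'}\qquad(\lambda,\lambda'\in\Lambda)\,.
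\end{equation}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Criterion}\label{sec main}

We keep the group $G$ and the notation of \ref{noth standard}.

\begin{definition}\label{defi defective}
A pair $(H,V)\in\Lambda$ is called {\it defective at $G$} if $S_{H,V}(G)=\{0\}$ and $\Delta_{H,V}(G)\ne\{0\}$.
\end{definition}

\begin{theorem}\label{thm main}
Let $G$ be a group, and let $\delta$ be the number of pairs that are defective at $G$. Then the Cartan determinant of $\CC B(G,G)$ is at least $1+\delta$. Moreover, the following are equivalent:

\smallskip
{\rm (i)}\, $\CC B(G,G)$ is quasi-hereditary with respect to some partial order;

\smallskip
{\rm (ii)}\, $\CC B(G,G)$ has finite global dimension;

\smallskip
{\rm (iii)}\, the Cartan determinant of $\CC B(G,G)$ is $1$;

\smallskip
{\rm (iv)}\, no pair is defective at $G$.
\end{theorem}

\begin{proof}
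Set $\Lambda':=\{\lambda\in\Lambda\mid S_\lambda(G)\ne\{0\}\}$. The modules $eS_\lambda$, $\lambda\in\Lambda'$, are the distinct simple $eAe$-modules, and $eP_\lambda$ is a projective cover of $eS_\lambda$. Let $D_1$ and $D_2$ be the submatrices of $(d_{\nu\lambda})$ with columns indexed by $\Lambda'$, and with rows indexed by $\Lambda'$ and $\Lambda\smallsetminus\Lambda'$, respectively. Since multiplication by $e$ is exact, (\ref{eqn cartan}) shows that the Cartan matrix of $eAe$ is
$$C=D_1^tD_1+D_2^tD_2\,.$$
The matrix $D_1$ is unitriangular for a suitable ordering of $\Lambda'$. So $X:=D_2D_1^{-1}$ has integer entries, and $\det(C)=\det(1+X^tX)$. The row of $D_2$ labelled by $\nu$ is non-zero if and only if $e\Delta_\nu\ne\{0\}$, that is, if and only if $\nu$ is defective at $G$. Hence $X$ has exactly $\delta$ non-zero rows. As the eigenvalues of $X^tX$ are non-negative, we get
$$\det(C)\ge1+\tr(X^tX)\ge1+\delta\,.$$
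This proves the first assertion, and it shows that (iii) implies (iv). We have recalled in \ref{noth qh} that (i) implies (ii). If (ii) holds then $\det(C)=\pm1$, by \cite[Proposition~21]{E}, and (iii) follows because $\det(C)$ is positive.

\smallskip
Finally, assume (iv). Let $\preceq$ be the smallest transitive relation on $\Lambda$ such that $\lambda\preceq\nu$ whenever $d_{\nu\lambda}\ne0$. It is contained in $\le$, and is thus a partial order. All composition factors of the radical of $\Delta_\nu$ have labels $\lambda\prec\nu$, so that $\Delta_\nu$ is also the standard module with respect to $\preceq$. By Remark~\ref{rem decomposition}, a standard filtration of $P_\lambda$ only involves modules $\Delta_\nu$ with $\lambda\preceq\nu$. Therefore $A$ is quasi-hereditary with respect to $\preceq$. If $\lambda\in\Lambda'$ and $d_{\nu\lambda}\ne0$ then $\Delta_\nu(G)\ne\{0\}$, and (iv) gives $\nu\in\Lambda'$. Hence $\Lambda'$ is upward closed with respect to $\preceq$, and (i) follows from Proposition~\ref{prop condense}.
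\end{proof}

\begin{remark}\label{rem credit main}
The determinant argument above is the one that K\"onig and Xi used for cellular algebras in \cite{KX}. The device of coarsening the partial order before condensing was used by Boltje and Danz in \cite{BD}, with a different order, to pass from a twisted category algebra to the algebra $A$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Recognizing Defective Pairs}\label{sec reform}

Throughout this section, $G$ and $H$ are groups, and $V$ is a simple $\CC\Out(H)$-module. We shall describe $\Delta_{H,V}(G)$ as a space of functions, and $\dim S_{H,V}(G)$ as the rank of a block diagonal matrix on this space.

\begin{notation}\label{nota theta}
(a)\, Let $\calP$ be the disjoint union of the sets $\Epi(K,H)$ of epimorphisms $K\to H$, where $K$ runs through the subgroups of $G$. The domain of $f\in\calP$ is denoted by $K_f$. The group $\Aut(H)$ acts on $\calP$ by composition, and $G$ acts by $({}^xf)(y):=f(x^{-1}yx)$, for $y\in xK_fx^{-1}$. These actions commute. We set
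$$A_G(f):=\{\alpha\in\Aut(H)\mid\alpha f={}^xf\text{ for some }x\in G\}\,.$$
This is the group of automorphisms that $N_G(K_f)\cap N_G(\ker f)$ induces on $K_f/\ker f\cong H$.

\smallskip
(b)\, Let $F$ be the space of all functions $\varphi\colon\calP\to V$ satisfying $\varphi(\alpha\,{}^xf)=\alpha\varphi(f)$, for $\alpha\in\Aut(H)$, $x\in G$ and $f\in\calP$. Every complex $\calP\times\calP$-matrix $M$ that is invariant under $G\times\Aut(H)$ acts on $F$, via $(M\varphi)(f):=\sum_gM(f,g)\varphi(g)$.

\smallskip
(c)\, For $f,g\in\calP$ and $X\le K_f\cap K_g$, let $\sigma_X(f,g):=1$ if $f|_X=g|_X$ and $f(X)=H$, and let $\sigma_X(f,g):=0$ otherwise. Denote by $\mu$ the M\"obius function of the subgroup lattice. For $K\le G$, we define a matrix $\Theta_K$ by
\begin{equation}\label{eqn theta}
\Theta_K(f,g):=\sum_{X\le K}\frac{\mu(X,K)}{|K:X|}\,\sigma_X(f,g)\qquad(f,g\in\Epi(K,H))\,.
\end{equation}
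The $\calP\times\calP$-matrix with diagonal blocks $|K|\cdot\Theta_K$, $K\le G$, and zeros elsewhere will be denoted by $\Theta$.
\end{notation}

\begin{proposition}\label{prop rank}
One has $\Delta_{H,V}(G)\cong F$ and $S_{H,V}(G)\cong\Theta F$ as vector spaces.
\end{proposition}

\begin{proof}
Two elements $b_f$ and $b_g$ coincide if and only if $f$ and $g$ lie in the same $G\times\Inn(H)$-orbit, and one has $b_f\cdot b_\alpha^\circ=b_{\alpha^{-1}f}$, for $\alpha\in\Aut(H)$. Let $f$ run through representatives of the $G\times\Aut(H)$-orbits on $\calP$. Then $\Delta_{H,V}(G)$ is the direct sum of the spaces of $A_G(f)$-coinvariants of $V$, and $F$ is the direct sum of the spaces of $A_G(f)$-invariants. On each summand, the map
$$\iota\colon F\to\Delta_{H,V}(G)\,,\qquad\varphi\mapsto\sum_{f\in\calP}|K_f|\,b_f\otimes\varphi(f)\,,$$
is a non-zero multiple of the canonical isomorphism from invariants to coinvariants. Thus $\iota$ is bijective.

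\smallskip
Define $\Gamma(g,f):=|K_g\cap K_f|\cdot\sigma_{K_g\cap K_f}(g,f)$, for $f,g\in\calP$. By (\ref{eqn mackey}), the product $b_g^\circ\cdot b_f$ is the sum, over the double cosets $K_gxK_f$ in $G$, of the elements
$$[\{(g(y),({}^xf)(y))\mid y\in K_g\cap xK_fx^{-1}\}]\,.$$
There is at most one $\alpha\in\Aut(H)$ with $\Gamma(g,\alpha\,{}^xf)\ne0$. If it exists then the above element equals $b_\alpha^\circ$, and otherwise it lies in $I(H,H)$. The double coset of $x$ has $|K_g||K_f|/|K_g\cap xK_fx^{-1}|$ elements. Consequently, in $\Delta_{H,V}(H)=V$ we have
$$b_g^\circ\cdot\iota(\varphi)=\frac{1}{|K_g|}\sum_{f\in\calP}\,\sum_{x\in G}\,\sum_{\alpha\in\Aut(H)}\Gamma(g,\alpha\,{}^xf)\,\alpha\varphi(f)=\frac{|G|\,|\Aut(H)|}{|K_g|}\,(\Gamma\varphi)(g)\,.$$
The remaining basis elements of $\CC B(H,G)$ annihilate $\Delta_{H,V}(G)$. By \ref{noth standard}, this gives $S_{H,V}(G)\cong\Gamma F$.

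\smallskip
Let $R(f',f):=1$ if $f'\in\calP$ is a restriction of $f\in\calP$, and let $R(f',f):=0$ otherwise. The matrix $R$ is unitriangular and $G\times\Aut(H)$-invariant, so that $R$ and $R^t$ act bijectively on $F$. If $\sigma_X(g,f)=1$ then $f$ and $g$ are surjective on every subgroup between $X$ and $K_g\cap K_f$. Hence M\"obius inversion yields
$$(R^t\Theta R)(g,f)=\sum_{K\le K_g\cap K_f}\ \sum_{X\le K}\mu(X,K)\,|X|\,\sigma_X(g,f)=\Gamma(g,f)\,.$$
Therefore $\Gamma$ and $\Theta$ have the same rank on $F$.
\end{proof}

In part~(c) below, and in the next section, $\ker(\Theta_K)$ means the kernel of $\Theta_K$ on the space of all functions $\psi\colon\Epi(K,H)\to\CC$. This kernel is a $\CC\Aut(H)$-module via $(\alpha\psi)(f):=\psi(\alpha^{-1}f)$.

\begin{corollary}\label{cor rank}
{\rm (a)}\, One has $\Delta_{H,V}(G)\ne\{0\}$ if and only if $V^{A_G(f)}\ne\{0\}$, for some $f\in\calP$.

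\smallskip
{\rm (b)}\, If some $f\in\calP$ satisfies $\ker f\le\Phi(K_f)$ and $V^{A_G(f)}\ne\{0\}$ then $S_{H,V}(G)\ne\{0\}$.

\smallskip
{\rm (c)}\, If $\dim S_{H,V}(G)<\dim\Delta_{H,V}(G)$ then $V^*$ is isomorphic to a submodule of $\ker(\Theta_K)$, for some $K\le G$.
\end{corollary}

\begin{proof}
Part~(a) was seen in the previous proof. In (b), choose $\varphi\in F$ with $\varphi(f)\ne0$. No proper subgroup of $K_f$ is mapped onto $H$ by $f$, so that $(\Theta\varphi)(f)=|K_f|\varphi(f)\ne0$. In (c), there is some $0\ne\varphi\in F$ with $\Theta\varphi=0$. Choose $K$ such that the restriction $\varphi_K$ of $\varphi$ to $\Epi(K,H)$ is non-zero. Then $\ell\mapsto\ell\circ\varphi_K$ is a non-zero homomorphism from the simple module $V^*$ to $\ker(\Theta_K)$.
\end{proof}

\begin{remark}\label{rem credit rank}
That $\dim S_{H,V}(G)$ is the rank of a bilinear form is a result of \cite{BST1}, and Corollary~\ref{cor rank}(b) is a version of the non-vanishing criterion for minimal sections in \cite{BST2}. Factorizations of Gram matrices by M\"obius inversion, such as $\Gamma=R^t\Theta R$, are classical. They appear for the Burnside functor in \cite[Chapter~5]{Bouc}, and for categories of relations in \cite{Knop}.
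\end{remark}

All our defective pairs will come from the next proposition. Its proof uses the character ring functor, whose simple summands have been determined by Bouc in \cite[Chapter~7]{Bouc}. We view a Dirichlet character modulo $m$ as a function on $\ZZ/m\ZZ$ that vanishes on non-units.

\begin{proposition}\label{prop cyclic}
Let $\xi$ be a primitive Dirichlet character modulo $m$, and let $H:=\ZZ/m\ZZ$. Suppose that

\smallskip
{\rm (i)}\, every $g\in G$ of order divisible by $m$ is conjugate to a power $g^j$ with $\xi(j)\ne1$, and

\smallskip
{\rm (ii)}\, there are a subgroup $K\le G$ and an epimorphism $f\colon K\to H$ with $A_G(f)=1$.

\smallskip\noindent
Then $\CC B(G,G)$ has infinite global dimension.
\end{proposition}

\begin{proof}
Let $\mathcal{R}$ be the biset functor of complex class functions. The line $V:=\CC\xi\subseteq\mathcal{R}(H)$ is a simple $\CC\Out(H)$-module. By (ii) and Corollary~\ref{cor rank}(a), we have $\Delta_{H,V}(G)\ne\{0\}$.

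The function $\xi$ vanishes on all proper subgroups of $H$. Being primitive, it also has sum zero over every coset of a non-trivial subgroup. So $\xi$ is annihilated by all proper restrictions and deflations, and hence by all morphisms from $H$ to smaller groups. Thus the inclusion $V\subseteq\mathcal{R}(H)$ extends to a non-zero morphism $\Delta_{H,V}\to\mathcal{R}$, and $S_{H,V}$ is a quotient of its image. The value of this image at $G$ is spanned by the class functions $\chi=\Ind_{K_f}^G(\xi\circ f)$, where $f\in\calP$. By the formula for induction, $\chi(g)=0$ unless $m$ divides the order of $g$, and in that case $\chi(g^j)=\xi(j)\chi(g)$, for all $j$ coprime to this order. Now (i) forces $\chi=0$. Hence $S_{H,V}(G)=\{0\}$, and Theorem~\ref{thm main} applies.
\end{proof}

\begin{remark}\label{rem rigid}
Condition~(ii) is satisfied in each of the following situations.

\smallskip
(a)\, The group $G$ has a self-normalizing subgroup with a cyclic quotient of order $m$.

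\smallskip
(b)\, The group $G$ has a subgroup $K=L\rtimes C$, where $L$ is cyclic, and $C$ is cyclic of order $m$ and acts faithfully on $L$. Indeed, $K/L$ then embeds in the abelian group $N_G(L)/C_G(L)$, and is thus centralized by $N_G(K)\cap N_G(L)$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Standard Functors on $p$-Groups}\label{sec p-groups}

In this section $p$ is a prime, and $K$ and $H$ are $p$-groups. We shall restrict the simple modules that can occur in $\ker(\Theta_K)$, by reducing $\Theta_K$ modulo a prime above $p$ on suitable lattices.

\begin{notation}\label{nota p}
(a)\, Let $Z$ be the group of central elements $z\in H$ with $z^p=1$. For $f\in\Hom(K,H)$ and $\chi\in\Hom(K,Z)$, the pointwise product $f\chi$ is again a homomorphism. If $\nu\in\Hom(H,Z)$ is trivial on its own image then $\alpha_\nu(h):=h\nu(h)$ defines an automorphism $\alpha_\nu$ of $H$. Homomorphisms defined on a quotient group will be identified with their inflations.

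\smallskip
(b)\, Let $Y$ be a non-trivial subgroup of $Z$, and set
$$\calE_Y:=\{f\in\Hom(K,H)\mid f(K)Y=H\}\,.$$
For $\Phi(K)\le X\le K$ and a function $\psi\colon\calE_Y\to\CC$, we define
$$(\Sigma_X\psi)(f):=\begin{cases}\displaystyle\sum_{g\in\calE_Y,\ g|_X=f|_X}\psi(g)&\text{ if }f(X)Y=H,\\ \quad0&\text{ otherwise.}\end{cases}$$
Writing $|K:X|=p^{d(X)}$, we set
\begin{equation}\label{eqn thetaY}
\Theta^Y:=\sum_{\Phi(K)\le X\le K}(-1)^{d(X)}\,p^{\binom{d(X)}{2}-d(X)}\,\Sigma_X\,.
\end{equation}
By \cite{Hall}, one has $\mu(X,K)=(-1)^{d(X)}p^{\binom{d(X)}{2}}$ if $\Phi(K)\le X$, and $\mu(X,K)=0$ otherwise. Hence, if $Y\le\Phi(H)$ then $\calE_Y=\Epi(K,H)$ and $\Theta^Y=\Theta_K$.

\smallskip
(c)\, The group $D:=\Hom(K,Y)$ acts freely on $\calE_Y$ by multiplication. We set $D_X:=\Hom(K/X,Y)\le D$. Let $\zeta\in\CC$ be a root of unity of order $p$, let $\calO:=\ZZ[\zeta]$, and let $\frp:=(1-\zeta)\calO$, so that $\calO/\frp=\FF_p$. For a linear character $\theta$ of $D$, let
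$$\calL_\theta:=\{\psi\colon\calE_Y\to\calO\mid\psi(f\chi)=\theta(\chi)\psi(f)\text{ for all }f\in\calE_Y,\ \chi\in D\}\,.$$
This is a free $\calO$-module, and the space of all complex functions on $\calE_Y$ is the direct sum of the spaces $\CC\otimes_\calO\calL_\theta$. Reduction of values identifies $\calL_\theta/\frp\calL_\theta$ with the space of $D$-invariant functions $\calE_Y\to\FF_p$.
\end{notation}

\begin{lemma}\label{lemma lattice}
The operator $\Theta^Y$ maps each $\calL_\theta$ into itself, and the following hold.

\smallskip
{\rm (a)}\, If $|Y|\ge p^2$ then $\Theta^Y$ is invertible on the space of complex functions on $\calE_Y$.

\smallskip
{\rm (b)}\, If $|Y|=p$ then, for $\psi\in\calL_\theta/\frp\calL_\theta$ and $f\in\calE_Y$, one has
\begin{equation}\label{eqn mod p}
(\Theta^Y\psi)(f)=\psi(f)-\sum_{X\in\calX}\ \sum_{\chi\in\Hom(K/X,Z)/D_X}\psi(f\chi)\,,
\end{equation}
where $\calX$ is the set of maximal subgroups $X$ of $K$ with $f(X)Y=H$ and $\theta|_{D_X}=1$.
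\end{lemma}

\begin{proof}
Let $\Phi(K)\le X\le K$, suppose that $f(X)Y=H$, and let $g\in\Hom(K,H)$ agree with $f$ on $X$. As $X$ is normal in $K$, the elements $f(k)$ and $g(k)$ induce the same automorphism of $f(X)$, for every $k\in K$. Thus $\chi(k):=f(k)^{-1}g(k)$ centralizes $f(X)Y=H$. It follows that $\chi$ is a homomorphism, and that $\chi\in\Hom(K/X,Z)$, since $K/X$ is elementary abelian. Conversely, $f\chi$ lies in $\calE_Y$ and agrees with $f$ on $X$, for every such $\chi$. Hence
$$(\Sigma_X\psi)(f)=\sum_{\chi\in\Hom(K/X,Z)}\psi(f\chi)\qquad\text{ whenever }f(X)Y=H\,.$$
In particular, $\Sigma_X$ commutes with the action of $D$. On $\calL_\theta$, the above sum is zero unless $\theta|_{D_X}=1$. If $\theta|_{D_X}=1$ then it equals $|D_X|=|Y|^{d(X)}$ times the sum over representatives of $\Hom(K/X,Z)/D_X$.

Write $|Y|=p^c$. We have shown that the summand of (\ref{eqn thetaY}) belonging to $X$ maps $\calL_\theta$ into $p^{\binom{d(X)}{2}+(c-1)d(X)}\calL_\theta$. The summand belonging to $X=K$ is the identity. If $c\ge2$ then all other summands vanish modulo $\frp$, so that $\Theta^Y$ has non-zero determinant on each $\calL_\theta$. If $c=1$ then the summands with $d(X)\ge2$ vanish modulo $\frp$, and we obtain (\ref{eqn mod p}).
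\end{proof}

\begin{lemma}\label{lemma frattini}
Let $Y\le Z\cap\Phi(H)$ have order $p$, and let $N$ be a maximal subgroup of $H$ containing $Z$. Then no non-zero element of $\ker(\Theta_K)$ is fixed by the group $A_N:=\{\alpha_\nu\mid\nu\in\Hom(H/N,Y)\}$.
\end{lemma}

\begin{proof}
Here $\calE_Y=\Epi(K,H)$ and $\Theta^Y=\Theta_K$. For a maximal subgroup $M$ of $K$, let $\calE_M$ be the set of those $f\in\calE_Y$ with $f^{-1}(N)=M$. These sets form a partition of $\calE_Y$. Since $Z\le N$, multiplying $f$ by an element of $\Hom(K,Z)$ does not change $f^{-1}(N)$. So the space of functions supported on $\calE_M$ is stable under $D$, under $A_N$ and under all $\Sigma_X$. Moreover, $\alpha_\nu f=f\cdot(\nu\circ f)$, so that $A_N$ and $D_M$ have the same orbits on $\calE_M$.

It therefore suffices to fix $M$ and a character $\theta$ with $\theta|_{D_M}=1$, and to show that $\Theta_K$ has non-zero determinant on the lattice $\calL$ of those elements of $\calL_\theta$ that are supported on $\calE_M$. We shall show that $\Theta_K$ is injective on $\calL/\frp\calL$.

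\smallskip
Set $T:=\Hom(K/M,Z)$. For $f\in\calE_M$ and $\chi\in T$, there is some $\nu\in\Hom(H/N,Z)$ with $\chi=\nu\circ f$, and then $f\chi=\alpha_\nu f$. Thus $f\chi\in\calE_M$, and $f$ and $f\chi$ map the same subgroups of $K$ onto $H$. Hence the $p$-group $T$ acts on the $\FF_p$-vector space $\calL/\frp\calL$, and this action commutes with $\Theta_K$. If $\Theta_K$ had a non-zero kernel on this space then the kernel would contain a non-zero $T$-invariant function. So it remains to prove that the double sum in (\ref{eqn mod p}) is zero whenever $\psi$ is $T$-invariant and $f\in\calE_M$.

\smallskip
We have $M\notin\calX$, since $f(M)=N$. Let $X\in\calX$, and set $X_0:=X\cap M$. Then $K/X_0$ is elementary abelian of order $p^2$, so that exactly $p$ maximal subgroups $X'\ne M$ of $K$ contain $X_0$. We claim that they all belong to $\calX$ and all contribute the same inner sum to (\ref{eqn mod p}).

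First, $f(X)=H$ implies $f(X_0)=N$. As $X'\not\le M$, this gives $f(X')=H$. Secondly, $D_{X'}\le D_{X_0}=D_XD_M$, so that $\theta|_{D_{X'}}=1$. Hence $X'\in\calX$. Thirdly, $\Hom(K/X_0,Z)$ is the direct product of $\Hom(K/X',Z)$ and $T$. So $f\chi\in\calE_M$, for all $\chi\in\Hom(K/X_0,Z)$, and inclusion induces a bijection
$$\Hom(K/X',Z)/D_{X'}\longrightarrow\Hom(K/X_0,Z)/TD_{X_0}\,.$$
Since $\psi$ is invariant under $T$ and $D$, the value $\psi(f\chi)$ only depends on the class of $\chi$ in the right-hand side, which does not involve $X'$. This proves the claim. The double sum is thus a sum of blocks of $p$ equal elements of $\FF_p$, and it vanishes.
\end{proof}

For an elementary abelian $p$-group $E$, we write $\GL(E)$ for $\Aut(E)$. If $E$ is a direct factor of $H$ then we let $\GL(E)$ act trivially on the given complement. Recall that a simple $\CC\GL(E)$-module is {\it cuspidal} if the unipotent radicals of the proper parabolic subgroups have no non-zero fixed vectors on it.

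\begin{lemma}\label{lemma cuspidal}
Suppose that $H=H'\times Y$, where $Y$ is elementary abelian of order at least $p^2$. Then $\ker(\Theta_K)$ has no cuspidal $\CC\GL(Y)$-submodule on which all $\alpha_\nu$ with $\nu\in\Hom(H/Y,Y)$ act trivially.
\end{lemma}

\begin{proof}
Assume that $W$ is such a submodule. Let $Q\cong\Hom(H/Y,Y)\rtimes\GL(Y)$ be the group of automorphisms of $H$ that stabilize $Y$ and induce the identity on $H/Y$. Then $W$ is stable under $Q$, and $Q$ acts on $W$ through its quotient $\GL(Y)$. Moreover, $Q$ acts on $\calE_Y$, and its action on functions commutes with every $\Sigma_X$. Let $0\ne\psi\in W$, and extend $\psi$ by zero from $\Epi(K,H)$ to $\calE_Y$. We claim that, for $\Phi(K)\le X\le K$ and $f\in\calE_Y$,
\begin{equation}\label{eqn claim}
(\Sigma_X\psi)(f)=0\quad\text{ whenever }f(X)\ne H\,.
\end{equation}
By the definition of $\Sigma_X$, we may suppose that $f(X)Y=H$. Choose an epimorphism $\lambda\colon H\to\ZZ/p\ZZ$ that is trivial on $f(X)$. Then $Y_0:=Y\cap\ker\lambda$ has index $p$ in $Y$, and $Y_0\ne1$. The automorphisms $h\mapsto hy^{\lambda(h)}$, for $y\in Y_0$, form a subgroup $T$ of $Q$. The image of $T$ in $\GL(Y)$ is the unipotent radical of the stabilizer of $Y_0$. As $W$ is cuspidal, we have $\sum_{\tau\in T}\tau\psi=0$, and hence
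$$\sum_{\tau\in T}(\Sigma_X\psi)(\tau f)=0\,.$$
But $\tau f$ and $f$ agree on $X$, and the value of $\Sigma_X\psi$ at a homomorphism only depends on its restriction to $X$. So all terms of this sum are equal, and (\ref{eqn claim}) follows.

Comparing (\ref{eqn theta}) with (\ref{eqn thetaY}), we deduce from (\ref{eqn claim}) that $\Theta^Y\psi$ is the extension by zero of $\Theta_K\psi=0$. This contradicts Lemma~\ref{lemma lattice}(a).
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm p-standard}
Let $G$ be a $p$-group, and let $(H,V)$ be a pair such that $\dim S_{H,V}(G)<\dim\Delta_{H,V}(G)$. Then $H=C\times E$, where $C$ is cyclic with $|C|\ne p$, and $E$ is elementary abelian. Moreover, every $p$-subgroup of $\GL(E)$ has a non-zero fixed vector on $V$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor rank}, the group $H$ is a $p$-group, and there are a subgroup $K\le G$ and a submodule $W\cong V^*$ of $\ker(\Theta_K)$.

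\smallskip
Assume first that $H/Z$ is not cyclic. Then $\Phi(H)\ne1$, and we can choose $Y\le Z\cap\Phi(H)$ of order $p$. The map $\nu\mapsto\alpha_\nu$ embeds $\Hom(H/Z,Y)$ in $\Aut(H)$. This group is elementary abelian and not cyclic. Hence any common eigenvector of it in $W$ is fixed by $\alpha_\nu$, for some non-trivial $\nu$. This contradicts Lemma~\ref{lemma frattini}, applied to $N:=\ker\nu$. So $H/Z$ is cyclic. Consequently, $H$ is abelian and has the stated form $C\times E$.

\smallskip
Next we show that the space
$$W_0:=\{w\in W\mid\alpha_\rho w=w\text{ for all }\rho\in\Hom(H/E,E)\}$$
is non-zero. This is clear if $C=1$. So let $|C|=p^a$ with $a\ge2$, let $Y$ be the subgroup of order $p$ of $C$, and let $N:=\Phi(C)\times E$. The group $A_N$ consists of the power maps $h\mapsto h^{1+ip^{a-1}}$, $i\in\ZZ$, and is thus central in $\Aut(H)$. It acts on $W$ through a linear character $\epsilon$, which is non-trivial by Lemma~\ref{lemma frattini}. For $\rho\in\Hom(H/E,E)$ and $\tau\in\Hom(H/C,Y)$, the composition $\rho\circ\tau$ is trivial, since $Y\le\Phi(C)$. From this one computes
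$$\alpha_\tau\alpha_\rho=\alpha_{\tau\circ\rho}\,\alpha_\rho\alpha_\tau\,,\qquad\text{ with }\alpha_{\tau\circ\rho}\in A_N\,.$$
Let $w\in W$ be a common eigenvector of the commuting automorphisms $\alpha_\rho$, with eigenvalues $\omega(\rho)$. Then $\alpha_\tau w$ is a common eigenvector with eigenvalues $\epsilon(\alpha_{\tau\circ\rho})^{-1}\omega(\rho)$. As $\tau$ varies, the map $\rho\mapsto\epsilon(\alpha_{\tau\circ\rho})$ runs through all linear characters of $\Hom(H/E,E)$. Hence $\alpha_\tau w\in W_0$, for a suitable $\tau$.

\smallskip
The space $W_0$ is stable under $\GL(E)$. Let $W_1$ be a simple $\CC\GL(E)$-submodule of $W_0$. By Harish-Chandra theory \cite[Chapter~6]{DM}, there are a decomposition $E=E_1\times\cdots\times E_s$ into non-trivial factors and cuspidal modules $U_i$ for the groups $\GL(E_i)$ with the following property: for every parabolic subgroup of $\GL(E)$ with Levi complement $\GL(E_1)\times\cdots\times\GL(E_s)$, the module $U_1\otimes\cdots\otimes U_s$ occurs among the vectors of $W_1$ that are fixed by the unipotent radical.

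Assume that some factor, say $E_1$, has order at least $p^2$, and take the stabilizer of the flag $E_1<E_1E_2<\cdots<E$ as parabolic subgroup. We obtain a cuspidal $\CC\GL(E_1)$-submodule of $W_1$ that is fixed pointwise by all $\alpha_\nu$ with $\nu\in\Hom(H/CE_1,E_1)$. Being contained in $W_0$, it is also fixed by all $\alpha_\nu$ with $\nu\in\Hom(H/E,E_1)$. These two groups of homomorphisms generate $\Hom(H/E_1,E_1)$, and we have a contradiction to Lemma~\ref{lemma cuspidal}.

Thus all $E_i$ have order $p$, and the unipotent radical is a Sylow $p$-subgroup of $\GL(E)$. It has a non-zero fixed vector on $W\cong V^*$, hence also on $V$. The last assertion now follows from Sylow's theorem.
\end{proof}

\begin{remark}\label{rem credit p}
For a $p$-group $H$ and the trivial module $V$, the dimension of $S_{H,V}(G)$ has been computed by Bouc in \cite{Bouc3}. The special role of elementary abelian direct factors is also visible in his decomposition of the category of $p$-biset functors in \cite{Bouc2}.
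\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Application I: Nilpotent Groups}\label{sec nilpotent}

We begin with the reduction to $p$-groups, and with a restriction on their defective pairs.

\begin{proposition}\label{prop reduction}
{\rm (a)}\, The double Burnside algebra of a nilpotent group is quasi-hereditary if and only if the double Burnside algebras of all its Sylow subgroups are.

\smallskip
{\rm (b)}\, Let $G$ be a $p$-group, and let $(H,V)$ be defective at $G$. Then $H=C\times E$, where $C$ is cyclic of order at least $p^2$, the group $E$ is elementary abelian, and every $p$-subgroup of $\GL(E)$ has a non-zero fixed vector on $V$.
\end{proposition}

\begin{proof}
(a)\, If $G$ and $G'$ have coprime orders then the double Burnside algebra of $G\times G'$ is isomorphic to $\CC B(G,G)\otimes\CC B(G',G')$, by \cite[Proposition~2.5.14]{Bouc}. Its Cartan matrix is the Kronecker product of the two Cartan matrices, and both of these have positive integer determinants by Theorem~\ref{thm main}. So the assertion follows from condition~(iii) of that theorem.

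\smallskip
(b)\, In view of Theorem~\ref{thm p-standard}, we only have to exclude the case $H=E$. Since $\Delta_{E,V}(G)\ne\{0\}$, there is an epimorphism $f\colon K\to E$ with $K\le G$. Choosing $K$ minimal, we have $\ker f\le\Phi(K)$. The group $A_G(f)$ is a $p$-subgroup of $\GL(E)$, and hence has a non-zero fixed vector on $V$. By Corollary~\ref{cor rank}(b), the pair $(E,V)$ is not defective at $G$.
\end{proof}

\begin{theorem}\label{thm positive}
The algebra $\CC B(G,G)$ is quasi-hereditary in each of the following cases:

\smallskip
{\rm (a)}\, $G$ is nilpotent of square-free exponent;

\smallskip
{\rm (b)}\, $G=C_0\times P$, where $P$ is nilpotent and $C_0$ is cyclic of order divisible by the exponent of $P$.
\end{theorem}

\begin{proof}
Both hypotheses pass to Sylow subgroups. By Proposition~\ref{prop reduction}(a) and Theorem~\ref{thm main}, we may thus suppose that $G$ is a $p$-group, and we have to show that no pair is defective at $G$. Assume that $(H,V)$ is such a pair. Then $H$ is isomorphic to a subquotient of $G$, and $H=C\times E$ is as in Proposition~\ref{prop reduction}(b). In case~(a) this is impossible, since $|C|\ge p^2$.

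\smallskip
In case~(b), the exponent of $G$ is $|C_0|$, so that there is an epimorphism $f_0\colon C_0\to C$. Its kernel lies in $\Phi(C_0)$, because $C\ne1$. Let $|E|=p^r$. Some subgroup of $G$ maps onto $H$, and hence needs at least $r+1$ generators. Its projection to $P$ has cyclic kernel. So the image needs at least $r$ generators, and has a quotient isomorphic to $E$. Let $T\le P$ be minimal such that there is an epimorphism $f_1\colon T\to E$. Then $\ker f_1=\Phi(T)$, and the epimorphism
$$f:=f_0\times f_1\colon C_0\times T\longrightarrow C\times E$$
has its kernel in $\Phi(C_0\times T)$. The normalizer of $C_0\times T$ in $G$ is $C_0\times N_P(T)$. It centralizes $C_0$ and normalizes $T$, so that $A_G(f)$ is a $p$-subgroup of $\GL(E)$. Therefore $V^{A_G(f)}\ne\{0\}$, and Corollary~\ref{cor rank}(b) gives the contradiction $S_{H,V}(G)\ne\{0\}$.
\end{proof}

We now turn to the counterexamples. The following group has the same commutator map as the Heisenberg group over $\FF_{p^2}$, which is Burnside's classical example of a group with class-preserving outer automorphisms.

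\begin{notation}\label{nota Gp}
Let $p$ be a prime, and let $M:=\langle a\rangle\times\langle b\rangle\times\langle c\rangle$, where $a$ has order $p^2$, and $b$ and $c$ have order $p$. Set $M_0:=\langle a^p,c\rangle$. Both $M_0$ and $M/M_0$ are isomorphic to the additive group of the field $\FF:=\FF_{p^2}$. Fix an isomorphism $\eta\colon\FF\to M_0$ and an epimorphism $\pi\colon M\to\FF$ with kernel $M_0$. Since $\pi\circ\eta=0$, the rule
$${}^tx:=x\cdot\eta(t\pi(x))\qquad(t\in\FF,\ x\in M)$$
defines an action of the additive group $\FF$ on $M$ by automorphisms. We set $G(p):=M\rtimes\FF$.
\end{notation}

\begin{theorem}\label{thm negative}
Let $p$ be a prime.

\smallskip
{\rm (a)}\, The group $G(p)$ has order $p^6$, class $2$ and exponent $p^2$, and its double Burnside algebra has infinite global dimension.

\smallskip
{\rm (b)}\, For $n\ge4$, the double Burnside algebra of a Sylow $p$-subgroup $W_n$ of the symmetric group $\mathfrak{S}_{p^n}$ has infinite global dimension.
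\end{theorem}

\begin{proof}
We shall apply Proposition~\ref{prop cyclic} to a primitive Dirichlet character $\xi$ modulo $p^2$. Such a character exists for every $p$, and primitivity means that $\xi(1+p)\ne1$.

\smallskip
(a)\, Set $G:=G(p)$. The subgroup $M_0$ is central in $G$, and $(x,t)\mapsto(\pi(x),t)$ induces an isomorphism $G/M_0\cong\FF^2$. The commutator $ghg^{-1}h^{-1}$ of $g=(x,t)$ and $h=(x',t')$ equals
$$\eta\bigl(t\pi(x')-t'\pi(x)\bigr)\,.$$
This gives the stated order, class and exponent. It also shows that the conjugacy class of every $g\in G\smallsetminus M_0$ is the whole coset $gM_0$. An element $g$ of order $p^2$ lies outside $M_0$, while $g^p\in M_0$. So $g$ is conjugate to $g^{1+p}$, and condition~(i) of Proposition~\ref{prop cyclic} holds.

Let $K:=\langle a,b\rangle$, and let $f\colon K\to\ZZ/p^2\ZZ$ be an epimorphism with kernel $\langle b\rangle$. We have $\pi(K)=\FF$. Hence the commutators of an element $(x,t)$ with the elements of $K$ exhaust $M_0$, provided that $t\ne0$. As $c\notin K$, such an element does not normalize $K$. Thus $N_G(K)$ is the abelian group $M$, and $A_G(f)=1$. So condition~(ii) holds as well.

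\smallskip
(b)\, We have $W_0=1$ and $W_n=W_{n-1}\wr\ZZ/p\ZZ$. We show by induction on $n$ that every $g\in W_n$ is conjugate to $g^{1+p}$. For elements of the base group this is immediate from the induction hypothesis. Two elements outside the base group are conjugate if they have the same image in $\ZZ/p\ZZ$ and their cycle products are conjugate in $W_{n-1}$. Here the cycle product of $g$ is the first coordinate of $g^p$. Now $g$ and $g^{1+p}$ have the same image in $\ZZ/p\ZZ$, and the cycle product of $g^{1+p}$ is the $(1+p)$-th power of that of $g$. This completes the induction, and gives condition~(i).

A cyclic group $L$ of order $p^4$ has a cyclic group $C$ of automorphisms of order $p^2$. The $p$-group $L\rtimes C$ acts faithfully on the set $L$, and hence embeds in $W_n$, for $n\ge4$. Condition~(ii) now follows from Remark~\ref{rem rigid}(b).
\end{proof}

\begin{corollary}\label{cor variety}
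{\rm (a)}\, Let $c$ and $m$ be positive integers. The double Burnside algebras of all nilpotent groups of class at most $c$ and exponent dividing $m$ are quasi-hereditary if and only if $c=1$ or $m$ is square-free.

\smallskip
{\rm (b)}\, Every $p$-group is a direct factor of a $p$-group whose double Burnside algebra is quasi-hereditary, and a subgroup of a $p$-group whose double Burnside algebra has infinite global dimension.

\smallskip
{\rm (c)}\, Quasi-heredity of the double Burnside algebra does not pass from a group to its direct factors. In particular, it passes neither to subgroups nor to quotients.
\end{corollary}

\begin{proof}
Every abelian group satisfies the hypothesis of Theorem~\ref{thm positive}(b). So (a) follows from Theorem~\ref{thm positive} and Theorem~\ref{thm negative}(a). Part~(b) follows from Theorem~\ref{thm positive}(b), Theorem~\ref{thm negative}(b) and Cayley's theorem. For (c), consider the group $\ZZ/p^2\ZZ\times G(p)$.
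\end{proof}

\begin{example}\label{expl vanishing}
Theorem~\ref{thm positive} covers groups that are not non-vanishing in the sense of \cite{R2}. For instance, let $G:=\ZZ/4\ZZ\times D_8$, where $D_8$ is dihedral of order $8$, and let $H:=(\ZZ/4\ZZ)^2$. Let $V$ afford the non-trivial character of $\Aut(H)=\GL_2(\ZZ/4\ZZ)$ that factors through the determinant. The group $H$ is not a quotient of $G$, and exactly one of the three abelian maximal subgroups of $G$ is isomorphic to $H$. A reflection in $D_8$ acts on this subgroup with determinant $-1$. By Corollary~\ref{cor rank}(a), both $\Delta_{H,V}(G)$ and $S_{H,V}(G)$ are zero. Nevertheless $\CC B(G,G)$ is quasi-hereditary, by Theorem~\ref{thm positive}(b).
\end{example}

\begin{remark}\label{rem open}
For an arbitrary $p$-group, Theorem~\ref{thm main} and Proposition~\ref{prop reduction}(b) reduce the question of quasi-heredity to the ranks in Proposition~\ref{prop rank}, for abelian groups $H$ of a very special shape. We do not have a criterion in purely group-theoretic terms that covers all $p$-groups, and we do not claim that $p^6$ is the smallest possible order in Theorem~\ref{thm negative}(a).
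\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Application II: Non-Nilpotent Groups}\label{sec simple}

Proposition~\ref{prop cyclic} also explains Rognerud's result on $\mathfrak{A}_5$ in \cite{R1}, and places it in infinite families. We use the following special case. If $m$ is $4$ or an odd prime then there is a primitive Dirichlet character $\xi$ modulo $m$ with $\xi(-1)=-1$. So condition~(i) of Proposition~\ref{prop cyclic} holds as soon as every element of order divisible by $m$ is {\it real}, that is, conjugate to its inverse.

\begin{theorem}\label{thm simple}
The double Burnside algebra of each of the following groups has infinite global dimension:

\smallskip
{\rm (a)}\, $\PSL_2(q)$, for every prime power $q\ge4$;

\smallskip
{\rm (b)}\, $\mathfrak{S}_n$ and $\mathfrak{A}_n$, for every $n\ge5$.
\end{theorem}

\begin{proof}
(a)\, Since $\PSL_2(5)\cong\PSL_2(4)$, we may suppose that $q\ne5$. Then $r:=(q-1)/\gcd(2,q-1)$ is at least $3$, and so it has a divisor $m$ that is $4$ or an odd prime. An element of order divisible by $m$ is not unipotent. It therefore lies in a cyclic maximal torus, whose normalizer is dihedral, and it is real. A Borel subgroup is self-normalizing and has a cyclic quotient of order $r$. Thus Proposition~\ref{prop cyclic} applies, by Remark~\ref{rem rigid}(a).

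\smallskip
(b)\, The groups $\mathfrak{A}_5\cong\PSL_2(4)$ and $\mathfrak{A}_6\cong\PSL_2(9)$ are covered by (a). In the remaining cases we take $m:=4$. All elements of $\mathfrak{S}_n$ are real. An element of even order in $\mathfrak{A}_n$ has a cycle of even length, which is an odd permutation centralizing it. So this element is real in $\mathfrak{A}_n$ as well. Each of the groups in question has a subgroup isomorphic to $\mathfrak{S}_5$, and hence contains the Frobenius group $\FF_5\rtimes\FF_5^\times$. Thus Proposition~\ref{prop cyclic} applies, by Remark~\ref{rem rigid}(b).
\end{proof}

Our last example shows that nilpotency cannot be replaced by solvability in Theorem~\ref{thm positive}(a).

\begin{example}\label{expl 294}
Let $G:=\FF_7^2\rtimes\mathfrak{S}_3$, where a $3$-cycle acts as the diagonal matrix with entries $2$ and $4$, and a transposition interchanges the two coordinates. This group is solvable of order $294$ and exponent $42$, and its Sylow subgroups are elementary abelian. The $3$-cycle has no non-zero fixed vector. So every element of $G$ of order divisible by $3$ has order $3$, is conjugate to an element of $\mathfrak{S}_3$, and is real. The first coordinate axis and the $3$-cycle generate a subgroup as in Remark~\ref{rem rigid}(b), with $m=3$. By Proposition~\ref{prop cyclic}, the algebra $\CC B(G,G)$ has infinite global dimension.
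\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
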